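# Short proofs for the relative quantum cohomology of complete intersections and the open invariants of quadrics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Solomon and Tukachinsky [ST2, ST3] defined open Gromov–Witten invariants and the relative quantum cohomology $QH^*(X,L)$ of a Lagrangian $L\subset X$. Hugtenburg and Tukachinsky [HT] proved two main results about them.

1. They computed $QH^*(X,L)$ for Lagrangian spheres in complete intersections of large Fano index (Theorems 1 and 2 of [HT]).
2. They determined all genus zero open invariants of the real sphere in a quadric (Theorems 7–9 of [HT]). The substantial case is odd dimension.

I know of no later simplification. Kosloff [K] has since computed noncommutative refinements for even quadrics, again by recursion.

This note reproves both results. It uses the same outside inputs as [HT], chiefly the general Solomon–Tukachinsky theory and Beauville's *absolute* quantum relations. It uses no lemma of [HT]. Three things are new.

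**The ring (§2).** For null-homologous $L$, [HT] split the relative cohomology, prove a vanishing lemma for open invariants, and check the relations in turn from the formula for the product. We apply the underlying degree count once, to the kernel of $QH^*(X,L)\to QH^*(X)$. No open invariant, splitting or product formula appears, and one argument covers all cases.

**Reconstruction (§3).** For odd quadrics, [HT] derive three recursions from two families of open WDVV equations, compute auxiliary invariants, and induct along a specially chosen well-order. We use one family of equations and a change of variable that makes it *linear*. This also gives a closed formula, apparently new, for the invariants with only boundary constraints.

**The initial value (§4).** The appendix of [HT] splits a Riemann–Hilbert problem into line bundles and compares spin structures. We compare the determinants of two linear maps. We obtain the same signed disc count, but find that the invariant is minus this count. Reconstruction is proved for both signs.

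Even quadrics are treated in §5 for completeness, by the standard method.

## 2. The ring

Let $X\subset\mathbb{CP}^{n+r}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_r)$, with $n\ge3$. Let $h=[\omega]$ be the hyperplane class and $V\subset H^n(X;\mathbb R)$ the primitive cohomology. Put
$$d=\prod d_i,\qquad \Upsilon=\prod d_i^{d_i},\qquad \delta=\sum(d_i-1),\qquad \kappa=n+1-\delta,$$
so that $c_1(X)=\kappa h$. As in [HT], assume $2\kappa>n+1$.

Let $L\subset X$ be a Lagrangian homeomorphic to $S^n$, with its spin structure. Then $H_2(X,L)=H_2(X)=\mathbb Z$, and the Novikov ring is $\Lambda=\mathbb R[[q]]$ with $|q|=2\kappa$. We use two published facts.

**Beauville's relations [B].** In $QH^*(X)$, the class $x=h$ and any classes $w_j\in V$, with intersection numbers $g_{jk}$, satisfy
$$x^{n+1}=\Upsilon q\,x^{\delta},\qquad xw_j=0,\qquad w_jw_k=\frac{g_{jk}}{d}\bigl(x^n-\Upsilon q\,x^{\delta-1}\bigr).\tag{1}$$

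**The construction of [ST3].** Let $\widehat H$ be the cohomology of the complex of forms on $X$ with zero integral over $L$. There is an exact sequence
$$0\to\mathbb R y\to\widehat H\xrightarrow{\ \rho\ }H^*(X;\mathbb R)\xrightarrow{\ \int_L\ }\mathbb R,\tag{2}$$
where $|y|=n+1$, and $y\ne0$ exactly when $[L]=0$ in $H_n(X;\mathbb R)$. The module $QH^*(X,L)=\widehat H\otimes\Lambda$ is an associative, unital, graded-commutative $\Lambda$-algebra. The map $\rho:QH^*(X,L)\to QH^*(X)$ is a homomorphism of graded $\Lambda$-algebras.

Choose a basis $(v_j)$ of $V_L=\{v\in V:\int_Lv=0\}$ and put $g_{jk}=\int_Xv_j\cup v_k$. Let $x,w_j\in\widehat H$ be the homogeneous lifts of $h,v_j$.

**Theorem A** ([HT, Theorems 1 and 2]). *As a graded-commutative $\Lambda$-algebra, $QH^*(X,L)$ has the following presentation.*

- *If $[L]\neq0$, the generators are $x,w_j$ and the relations are (1). The map $\rho$ is injective.*
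- *If $[L]=0$, the generators are $x,w_j,y$ and the relations are (1) and $y^2=yx=yw_j=0$. The map $\rho$ is surjective.*

*In both cases $\rho(x)=h$, $\rho(w_j)=v_j$ and $\rho(y)=0$.*

**Proof.** The claims about $\rho$ follow from (2).

Each proposed relation is homogeneous of degree between $n+2$ and $2n+2$. It lies in $\ker\rho$, by Beauville's relations and $\rho(y)=0$. But $\ker\rho=\Lambda y$ is concentrated in degrees $n+1,\ n+1+2\kappa,\dots$, and $n+1+2\kappa>2n+2$. So all the relations hold, and the presented algebra maps to $QH^*(X,L)$.

The presented algebra is spanned over $\Lambda$ by $1,x,\dots,x^n$, the $w_j$, and $y$ if present. By the Lefschetz theorem, $H^*(X)=\langle1,h,\dots,h^n\rangle\oplus V$. Since $L$ is Lagrangian, $\int_Lh^i=0$, so the $h^i$ and $v_j$ form a basis of $\ker\int_L$. By (2), our spanning set therefore maps to a basis of $QH^*(X,L)$ modulo $q$, and hence to a $\Lambda$-basis. So the map is an isomorphism. ∎

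**Quadrics.** From now on $X$ is the quadric $z_0^2+\dots+z_n^2=z_{n+1}^2$ and $L\cong S^n$ is its real locus. Here $\kappa=n$, $\delta=1$ and $\Upsilon=4$. For odd $n$, $V=0$. For even $n$, $V$ is spanned by $PD[L]$, and $[L]^2=\pm2$. Theorem A gives
$$QH^*(X,L)=\begin{cases}\Lambda[x,y]/(x^{n+1}-4qx,\ xy,\ y^2),& n\text{ odd},\\ \Lambda[x]/(x^{n+1}-4qx),& n\text{ even}.\end{cases}$$
The proof also applies to $n=2$, where the two Novikov variables are identified and $h=l+l'$ satisfies $h^3=4qh$ in $\Lambda[l,l']/(l^2-q,\,l'^2-q)$. This recovers Theorems 4–6 of [HT].

Write $h^j$ for cup powers and $\star$ for the quantum product. For $n\geq3$, the small product satisfies
$$h\star h^j=h^{j+1}\ \ (j\le n-2),\qquad h\star h^{n-1}=h^n+2q,\qquad h\star h^n=2qh.\tag{3}$$
Indeed, for degree reasons (3) holds with both coefficients $2$ replaced by $\frac12\mathrm{GW}_1(h^{n-1},h^n)$. The relation $h^{\star(n+1)}=4qh$ then forces $\mathrm{GW}_1(h^{n-1},h^n)=4$.

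## 3. Odd quadrics: linearizing open WDVV

Let $n\ge3$ be odd. Then $\widehat H$ has a basis consisting of $y$ and the classes $[\omega^j]$, again written $h^j$.

Let $\mathrm{OGW}_{\beta,k}$ be the enhanced invariants of [ST3], of degree $\beta$ with $k$ boundary points. As in [HT], they are defined using this splitting of (2). The unenhanced invariants agree with them for $k>0$ and are zero for $k=0$.

For $t=\sum_{j=0}^n t_jh^j$, put
$$F(q,s,t)=\sum_{\beta,k,l}\frac{q^\beta s^k}{k!\,l!}\,\mathrm{OGW}_{\beta,k}(t^{\otimes l}).$$
Subscripts denote derivatives, with $F_j=\partial F/\partial t_j$. For $u=\sum u_jh^j$, write $\partial_u=\sum u_j\,\partial/\partial t_j$. We use the following general properties [ST3, Proposition 4.19, Theorem 6 and Corollary 1.6].

- **(a) Degree.** $F$ is homogeneous of degree $3-n$, where $|q|=2n$, $|s|=1-n$ and $|t_j|=2-2j$.
- **(b) Zero, unit and divisor axioms.** $F|_{q=0}=-st_0$, $\ F_0=-s$, and $F_1=qF_q$.
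- **(c) Wall-crossing.** $\mathrm{OGW}_{\beta,k}(y,\dots)=-\mathrm{OGW}_{\beta,k+1}(\dots)$.
- **(d) Open WDVV.** With $\star$ the big quantum product of $X$ at $t$,
$$F_{ss}F_{ij}-F_{si}F_{sj}=\partial_{h^i\star h^j}F_s.$$

**Theorem B** (cf. [HT, Theorem 7]). *Properties (a)–(d), the closed invariants of $X$, and any nonzero initial value $a=\mathrm{OGW}_{1,3}$ determine all open invariants of $(X,L)$. Those without interior constraints vanish, except for*
$$\mathrm{OGW}_{1+(n-1)m,\;3+2nm}=2\,(2nm+1)!\,\Bigl(\frac a2\Bigr)^{nm+1}\,[\xi^m]\,\varphi(\xi)^{-2nm-2}\qquad(m\ge0).\tag{4}$$
*Here $[\xi^m]$ extracts a coefficient, and*
$$\varphi(\xi)=\sum_{m\ge0}\frac{\bigl((2m-1)!!\bigr)^{n+1}}{m!\,(2nm+1)!!}\Bigl(-\frac\xi8\Bigr)^m .$$

The idea is to use $c=F_s$ as a coordinate in place of $s$. Viewing $F_s$ as a Landau–Ginzburg superpotential comes from work of Alcolado [Al], de Almeida [dA], and Proserpio and Strachan [PS]. Obtaining a superpotential by inverting a solution of a linear system is an idea of Dubrovin [D]. We need none of their results.

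**Proof.** By (c), it suffices to determine $F$.

*Step 1: change of variable.* In Steps 1 and 2 everything is evaluated at $t=0$. Put $c=F_s$ and $p_j=F_j$, so that $p_0=-s$. The series $F$ and $p_j$ vanish at $s=0$, because their degrees are at most $n+1<|q|$ and $F|_{q=0}=-st_0$.

Since $|c|=2$, a monomial $q^\beta s^e$ of $c$ satisfies $2n\beta=(n-1)e+2$. Thus $e\equiv2\pmod n$, and
$$c=\tfrac a2\,qs^2+O(s^3).$$
As $a\neq0$, the square root $c^{1/2}$ is a formal coordinate in place of $s$, over the field $\mathbb C(q^{1/2})$. By homogeneity, the inverse series has the form
$$s=\sum_{\nu\ge0}\sigma_\nu\,q^{-(\nu+1)/2}c^{(n\nu+1)/2},\qquad \sigma_\nu\in\mathbb C,\quad\sigma_0=(2/a)^{1/2}.\tag{5}$$

Let $D$ be $q\,\partial/\partial q$ at fixed $c$. The chain rule and the divisor axiom give
$$\partial_c=\frac{\partial_s}{F_{ss}},\qquad Dp_j=F_{1j}-\frac{F_{s1}F_{sj}}{F_{ss}}.$$
Take $i=1$ in (d) and divide by $F_{ss}$. By (3), the result is the *linear* system
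$$Dp_j=\partial_cp_{j+1}\ \ (j\le n-2),\qquad Dp_{n-1}=\partial_c(p_n+2qp_0),\qquad Dp_n=2q\,\partial_cp_1.\tag{6}$$

*Step 2: solving the system.* Let $I=\int_0^c dc$ be termwise integration, which commutes with $D$. Since the $p_j$ vanish at $c=0$, the first $n$ equations of (6) give
$$p_j=(ID)^jp_0\ \ (j<n),\qquad p_n=(ID)^np_0-2qp_0.\tag{7}$$
The last equation reads $Dp_n=2qDp_0$. Substituting (7) and $p_0=-s$, we obtain
$$2q(2D+1)\,s=D^{n+1}I^ns.$$
Comparing coefficients in (5) gives $\sigma_1=0$ and
$$\sigma_\nu=-\frac{(\nu-1)^{n+1}}{4\nu\prod_{i=1}^n\bigl(n(\nu-2)+1+2i\bigr)}\;\sigma_{\nu-2}\qquad(\nu\ge2).$$
Therefore
$$s=\Bigl(\frac{2c}{aq}\Bigr)^{1/2}\varphi\Bigl(\frac{c^n}{q}\Bigr).\tag{8}$$
This determines $c$ as a series in $s$. Hence it determines $F=\int_0^sc\,ds$ and, by (7), every $F_j$ at $t=0$.

*Step 3: all $t$.* Let $F^{[e]}$ be the part of $F$ of polynomial degree $e$ in $t$. We have found $F^{[0]}$ and $F^{[1]}$. The degree $e$ part of (d) expresses $F^{[0]}_{ss}F^{[e+2]}_{ij}$ in terms of $F^{[0]},\dots,F^{[e+1]}$ and closed invariants. Since $F^{[0]}_{ss}=aqs+\cdots$ is nonzero, this determines the Hessian of $F^{[e+2]}$, and hence $F^{[e+2]}$. So $F$ is determined.

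Finally, (8) says that $z=aqs^2/2$ equals $c\,\varphi(c^n/q)^2$. Lagrange inversion gives
$$[z^N]\,c=\tfrac1N\,[c^{N-1}]\,\varphi(c^n/q)^{-2N}.$$
This vanishes unless $N=nm+1$, and in that case it is (4). ∎

**Check.** For $a=\pm2$ and $m=1$, formula (4) equals $2^{n-1}(n+1)!$, that is, $96,\ 11520,\ 2580480,\dots$. For $m=2$ it gives $1036800$ when $(n,a)=(3,2)$, and $-2807046144000$ when $(n,a)=(5,-2)$. These agree with Table 1 of [HT].

**Dependence on $a$.** For $\lambda\in\mathbb C^*$, the series $\lambda^{-1}F(q,\lambda s,t)$ satisfies (a), (b) and (d), with initial value $\lambda^2a$. The uniqueness proof works over $\mathbb C$. Taking $\lambda=-1$ shows that $F$ is odd in $s$. Taking $\lambda=\mathrm i$ shows that replacing $a$ by $-a$ multiplies the coefficient of $s^k$ by $(-1)^{(k-1)/2}$. This recovers the sign rule of [HT].

## 4. Odd quadrics: the initial value

We recall the definitions from [ST1, ST3]. Let $\mathcal M_{k+1,l}(\beta)$ be the space of stable discs with $l$ interior marked points and $k+1$ boundary marked points in counterclockwise order. For the quadric it is a smooth orbifold with corners, and $evb_0$ is a submersion [ST1, Example 1.5]. Set
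$$\mathfrak q^\beta_{k,l}(\alpha_1,\dots,\alpha_k;\eta_1,\dots,\eta_l)=(-1)^{1+\sum_j j(|\alpha_j|+1)}\,(evb_0)_*\Bigl(\bigwedge_j evi_j^*\eta_j\wedge\bigwedge_j evb_j^*\alpha_j\Bigr),\tag{9}$$
except that $\mathfrak q^0_{0,0}=0$ and $\mathfrak q^0_{1,0}$ is the exterior derivative. By [ST1, Theorem 3],
$$\mathfrak q^0_{2,0}(1,1)=1,\qquad \mathfrak q^0_{0,1}(1)=-1.\tag{10}$$

The invariants are defined using a point-like bounding chain $b$. This is a series in $q,s,t$ with coefficients in forms on $L$. It has total degree $1$, no constant term, and $\int_Lb=s$. With $\gamma=\sum t_j\omega^j$, it satisfies the Maurer–Cartan equation
$$\sum_{\beta,k,l}\frac{q^\beta}{l!}\,\mathfrak q^\beta_{k,l}(b^{\otimes k};\gamma^{\otimes l})=F_s\cdot1.\tag{11}$$
That the constant on the right is $F_s$ is shown in [ST3], where it is used to pass from Theorem 3 to Corollary 1.6.

**Theorem C.** *Through three distinct points of $L$, in each of the two cyclic orders, there is exactly one smooth disc of degree one. Its sign is $\varepsilon=(-1)^{(n-2)(n-3)/2}$. With conventions (9)–(11), $\mathrm{OGW}_{1,3}=-2\varepsilon$. In particular, Theorem B applies.*

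**Proof.** We compare $a$ with an invariant that the algebra already fixes. Take (d) at $t=0$ with $(i,j)=(1,n-1)$. The left side is $O(q^2)$ by (b), and the right side is $F_{sn}-2q$ by (3). Hence $\mathrm{OGW}_{1,1}(h^n)=2$.

*Two integrals.* The coefficient of a monomial $M$ in $b$ is a form of degree $1-|M|$. Among the nonconstant monomials dividing $qs^2$ or $qt_n$, only $s$ has this degree in $[0,n]$. Its coefficient is an $n$-form $\theta$ with $\int_L\theta=1$. The coefficients of $qs^2$ and $qt_n$ in (11) therefore give
$$\frac a2=-\int_{N}evb_1^*\theta\wedge evb_2^*\theta,\qquad 2=-\int_{N'}evi_1^*\omega^n.\tag{12}$$
Here $N\subset\mathcal M_{3,0}(1)$ and $N'\subset\mathcal M_{1,1}(1)$ are the fibres of $evb_0$ over any point $o\in L$. Nodal discs form a set of measure zero, and we discard them.

*The discs.* Choose real coordinates in which $X$ is $x_0x_{n+1}=x_1^2+\dots+x_n^2$ and $o=[0:\dots:0:1]$. The chart $x_0=1$ is a dense copy of $\mathbb C^n$ in $X$, with real part $\mathbb R^n=L\setminus\{o\}$.

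Take the upper half-plane as domain, with $u(\infty)=o$. By Schwarz reflection, a degree one disc extends to a real map $u=[P_0:\dots:P_{n+1}]$ of degree two. The condition at $\infty$ says that only $P_{n+1}$ has degree two. The equation of $X$ then forces $P_0$ to be constant. This constant is nonzero, since otherwise $P_1=\dots=P_n=0$ and $u$ is constant. So the discs are exactly
$$u(z)=A+Bz,\qquad (A,B)\in\mathbb R^n\times(\mathbb R^n\setminus0).$$

Put the remaining marked points at $0,1$ for $N$, and at $\mathrm i$ for $N'$. Both fibres become the space of pairs $(A,B)$. Their evaluation maps are the restrictions of the linear isomorphisms
$$(A,B)\mapsto(A,A+B)\in\mathbb R^n\times\mathbb R^n,\qquad (A,B)\mapsto A+\mathrm iB\in\mathbb C^n.$$
This proves the first claim. For the standard orientations, the first map has sign $+1$ and the second has sign $(-1)^{n(n-1)/2}$.

*The orientations of $N$ and $N'$ agree.* Both moduli spaces are oriented from the space $\widetilde{\mathcal M}(\beta)$ of parametrized discs, by adding marked points and dividing by $PSL_2(\mathbb R)$ [FOOO, Chapter 8]. Fixing the marked points identifies each with $\widetilde{\mathcal M}(\beta)$. The signs of these identifications involve $\beta$ only through the parity of $\dim\widetilde{\mathcal M}(\beta)=n+2n\beta$, so they are independent of $\beta$. For $\beta=0$ both spaces are $L$, and by (9) and (10) both carry the orientation of $L$.

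Let the common orientation be $\varepsilon$ times the standard orientation of the pairs $(A,B)$. Since $\int_X\omega^n=2$, equations (12) become
$$\frac a2=-\varepsilon,\qquad 2=-2\,\varepsilon\,(-1)^{n(n-1)/2}.$$
Hence $\varepsilon=-(-1)^{n(n-1)/2}=(-1)^{(n-2)(n-3)/2}$ and $a=-2\varepsilon$. ∎

**Remark on the sign.** The total count $2\varepsilon$ agrees with Proposition A.1 of [HT]. They identify $\mathrm{OGW}_{1,3}$ with $+2\varepsilon$. Our extra minus sign is the one in (9), which also produces the axiom $\mathrm{OGW}_{0,1}(1)=-1$.

As a consistency check, our value gives $\mathrm{OGW}_{1,3}/\mathrm{OGW}_{1,1}(pt)=2(-1)^{(n-1)/2}$. This equals the analogous ratio $\mathrm{OGW}_{1,2}/\mathrm{OGW}_{1,0}(pt)$ for $\mathbb{RP}^n$ in [ST3, Theorem 10].

Theorem B covers both initial values, and the two solutions differ only by the sign rule at the end of §3.

## 5. Even quadrics

Let $n$ be even and $v=PD[L]$, so that $\int_Lv=\pm2$. The open invariants with $k=0$ vanish by definition, since $H_2(X)\to H_2(X,L)$ is onto. By [ST3, Corollary 1.5], those with $k\ge2$ vanish, and
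$$\mathrm{OGW}_{\beta,1}(\eta_1,\dots,\eta_l)=-\frac1{\int_Lv}\sum_{\hat\beta\mapsto\beta}\mathrm{GW}_{\hat\beta}(v,v,\rho\eta_1,\dots,\rho\eta_l).$$

It remains to determine the closed invariants. For $n=2$ the cohomology is generated by divisors, so the reconstruction theorem of Kontsevich and Manin [KM] applies. For $n\ge4$, their argument shows that the closed invariants are determined by the axioms, WDVV and $\mathrm{GW}_1(h^{n-1},h^n)=4$. As in [HT], we also use invariance under automorphisms of $X$.

Suppose two such systems differ. Let $\Delta$ be their difference at the lexicographically least pair $(\beta,l)$ where they do, with $l$ the number of insertions. The zero axiom gives $\beta>0$, and the degree axiom and the initial value give $l\ge3$. By the unit and divisor axioms, $\Delta$ vanishes if an argument is $1$ or $h$.

WDVV then gives
$$\Delta(hu,u',\dots)=\Delta(u,hu',\dots),$$
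because every other term has $h$ as an argument or involves only lower degrees. So $\Delta(h^j,u',\dots)=\Delta(1,h^ju',\dots)=0$, and only $\Delta(v,\dots,v)$ remains.

For odd $l$ it vanishes, because $z_{n+1}\mapsto-z_{n+1}$ is antipodal on $L$ and sends $v$ to $-v$. For even $l$ it vanishes, because the degree condition $2n-6+2n\beta+2l=nl$ fails modulo $4$. Thus $\Delta=0$, a contradiction. This recovers Theorems 8 and 9 of [HT].
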